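\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Every nowhere countable Borel subset of the Cantor space is homeomorphic to an $\omega$-power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\noi}{\noindent}
\newcommand{\hs}{\par\medskip\noindent}
\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\bD}{{\bf\Delta}}
\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\dn}{\mathsf{d}}
\newcommand{\fin}{\hfill$\square$}

\begin{document}
\maketitle

\begin{abstract}
\noi The $\om$-power $V^\om$ of a finitary language $V$ is the set of infinite concatenations of words of $V$. Niwinski, Simonnet and Staiger asked how complicated these sets can be topologically. Finkel and Lecomte proved that they reach all Borel ranks, and many of their Wadge degrees have been found since. We determine the Borel $\om$-powers up to homeomorphism: a Borel subset of the Cantor space with at least two points is homeomorphic to an $\om$-power if and only if all its non-empty relatively open subsets are uncountable. The homeomorphism can be extended to the closures, and to the whole Cantor space if the set is nowhere dense. Under analytic determinacy the same characterization holds for analytic sets, and thus describes all $\om$-powers. This extension to analytic sets is not provable in ZFC.
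\end{abstract}

\section{Introduction}

\noi Given a language $V$ of finite words over a finite alphabet $\Si$, its $\om$-power $V^\om$ consists of the infinite words which can be cut into words of $V$. Regular $\om$-languages are the finite unions of sets $UV^\om$ with $U$ and $V$ regular, and context free $\om$-languages have a similar description \cite{sta}. An $\om$-power is always an analytic subset of the Cantor space $\Si^\om$, and Niwinski \cite{Niw}, Simonnet \cite{Sim} and Staiger \cite{sta} raised the problem of the topological complexity of these sets.

\hs Finkel found $\bP^0_n$-complete $\om$-powers for all integers $n\geq 1$, a non-Borel $\om$-power, and a Borel one of infinite rank \cite{Fin01,Fin03,Fin04}. Finkel and Lecomte then obtained $\bS^0_\xi$-complete and $\bP^0_\xi$-complete $\om$-powers for all countable $\xi\geq 1$ \cite{FL07}, and many other Wadge degrees \cite{FL09}; see also \cite{Lec} and the survey \cite{FL20}. Recent work reaches further levels of the difference hierarchies, with regular languages \cite{FL24}, one-counter languages \cite{DFL} and arbitrary languages \cite{Vis}.

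\hs These results locate $\om$-powers in a hierarchy. We ask the finer question of which topological spaces they are. There are only $\aleph_1$ Borel Wadge degrees, whereas a single degree may contain continuum many homeomorphism types.

There is one easy restriction. An $\om$-power with at least two points is \emph{nowhere countable}, that is, it has no non-empty countable relatively open subset. We prove that there is no other restriction on Borel sets: \emph{every nowhere countable Borel subset of the Cantor space is homeomorphic to an $\om$-power}. So, although $V^\om$ satisfies the equation $V^\om=VV^\om$, this self-similarity imposes no homogeneity, no condition of Baire category, and no relation between the complexities of its open parts. Under analytic determinacy the result extends to analytic sets. We also show that some such hypothesis is needed for this extension.

\hs As in \cite{FL07}, which builds on an idea of Arnold \cite{Arn}, we use a theorem of Kuratowski to describe a Borel set $X$ by a countable transition system whose states accept sets no more complex than $X$, and we code transitions by words. These words can also be concatenated in unintended ways. In \cite{FL07} and \cite{Vis}, further words are added so that the unintended concatenations form a set of low complexity. This is enough to compute a rank, but it changes the space. Here both the unintended concatenations and the sets accepted from all the states must find their place inside $X$ itself. We achieve this with a forest of Cantor sets of lattice paths, which we match with a decomposition of the closure of $X$ by the method of Knaster and Reichbach \cite{KR,vE}.

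\hs Section 2 contains the topological tools. In Section 3 we prove the characterization, derive some consequences, and show its limits for analytic sets. Section 4 lists some questions.

\section{Topology}

\noi The sets of finite and infinite words over $\Si$ are $\Si^{<\om}$ and $\Si^\om$. We write $|s|$ for the length of $s$, $s\prec x$ if $s$ is a prefix of $x$, and $x\lceil n$ for the prefix of $x$ of length $n$. For $V\subseteq\Si^{<\om}$,
$$V^\om=\{v_0v_1v_2\ldots\in\Si^\om\mid\forall i\ \ v_i\in V\}.$$
The space $\Si^\om$ carries the prefix metric, with basic clopen sets $N_s=\{x\mid s\prec x\}$. The closure of $E$ is $\overline E$. A \emph{Cantor set} is a space homeomorphic to $2^\om$, that is, a non-empty zero-dimensional compact metrizable space without isolated points. We follow \cite{kec} for the Borel classes $\bS^0_\xi$, $\bP^0_\xi$, $\bD^0_\xi$ and the class $\bS^1_1$ of analytic sets. A set $B$ is \emph{$\bG$-hard} if every subset of $2^\om$ in $\bG$ is a continuous preimage of $B$, and \emph{$\bG$-complete} if moreover $B\in\bG$.

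\hs We shall use the following classical results.
\begin{itemize}
\item (Knaster and Reichbach \cite{KR}) A homeomorphism between closed nowhere dense subsets of two Cantor sets extends to a homeomorphism between these Cantor sets.
\item Given countable dense subsets of two Cantor sets, some homeomorphism between the Cantor sets maps the first subset onto the second.
\item (Kuratowski \cite[22.18]{kec}) Countably many $\bD^0_\eta$ subsets of $2^\om$ can be made clopen in a finer Polish topology whose open sets are $\bS^0_\eta$.
\item (Hurewicz \cite[21.18]{kec}) If $X\subseteq2^\om$ is analytic and not $\bS^0_2$, there is a Cantor set $H\subseteq 2^\om$ such that $H\setminus X$ is countable and dense in $H$.
\item (Wadge \cite[21.14]{kec}) A Borel subset of a Cantor set which is not $\bS^0_\eta$ is $\bP^0_\eta$-hard.
\item An uncountable analytic set contains a Cantor set. Under analytic determinacy so does an uncountable co-analytic set, and an analytic non-Borel subset of a Cantor set is $\bS^1_1$-hard \cite[29.1, 32.2, 26.4]{kec}.
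\end{itemize}

\noi We also need two elementary lemmas.

\begin{lemma}\label{ext}
Let $X\subseteq2^\om$ be such that every non-empty open set contains a Cantor subset of $X$. Let $D$ be a closed nowhere dense subset of a Cantor set $K$, let $O\subseteq 2^\om$ be open and non-empty, and let $\psi:D\to\overline O\setminus O$ be an embedding. Then $\psi$ extends to an embedding $\varphi:K\to2^\om$ with nowhere dense range such that $\varphi[K\setminus D]\subseteq X\cap O$.
\end{lemma}

\noi{\bf Proof.} Every Cantor set contains a nowhere dense one, so the case $D=\emptyset$ is clear. Otherwise let $(z_i)$ list a dense subset of $\psi[D]$, each point being listed infinitely often. Choose a nowhere dense Cantor set $H_i\subseteq X\cap O$ inside the ball of radius $2^{-i}$ around $z_i$. Then $Z=\psi[D]\cup\bigcup_iH_i$ is compact, meager and without isolated points, and $\psi[D]$ is nowhere dense in $Z$. Apply the theorem of Knaster and Reichbach to $K$ and $Z$.\fin

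\hs A \emph{null family} in a Cantor set is a countably infinite family of pairwise disjoint non-empty clopen sets whose diameters tend to $0$. Its \emph{cluster set} is the closed set of points every neighbourhood of which meets infinitely many members. The next lemma is a form of von Neumann's rearrangement argument.

\begin{lemma}\label{match}
Let $\mathcal A,\mathcal B$ be null families with cluster sets $K,Z$, and let $\varphi:K\to Z$ be a homeomorphism. Let $\mathcal A'\subseteq\mathcal A$ and $\mathcal B'\subseteq\mathcal B$ also have cluster sets $K$ and $Z$. Then there is a bijection $\theta:\mathcal A\to\mathcal B$ such that:
\begin{itemize}
\item if a sequence of distinct sets $A_i\in\mathcal A$ converges to $x$, then $\theta(A_i)$ converges to $\varphi(x)$;
\item if $\theta(A)\notin\mathcal B'$, then $A\in\mathcal A'$.
\end{itemize}
\end{lemma}

\noi{\bf Proof.} Let $x_A\in K$ be a point nearest to $A\in\mathcal A$, and $z_B\in Z$ a point nearest to $B\in\mathcal B$. By compactness, $\mathrm{dist}(x_A,A)$ and $\mathrm{dist}(z_B,B)$ tend to $0$. Enumerate both families. At step $k$ we match two unmatched sets $A,B$ with $\mathrm{dist}(\varphi(x_A),z_B)<2^{-k}$. If $k$ is even, $A$ is the first unmatched member of $\mathcal A$ and $B$ is taken in $\mathcal B'$. If $k$ is odd, $B$ is the first unmatched member of $\mathcal B$ and $A$ is taken in $\mathcal A'$. The hypothesis on the cluster sets makes each step possible.\fin

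\section{Main result}

\noi Here is the characterization.

\begin{theorem}\label{main}
Let $X$ be a Borel subset of $2^\om$ with at least two points. The following are equivalent.\smallskip

\noi (a) $X$ is nowhere countable.\smallskip

\noi (b) $X$ is homeomorphic to an $\om$-power.\smallskip

\noi (c) There are $A\subseteq2^{<\om}$ and a homeomorphism from $\overline{A^\om}$ onto $\overline X$ mapping $A^\om$ onto $X$.\smallskip

\noi If these hold and $X$ is nowhere dense, then some homeomorphism of $2^\om$ maps $X$ onto an $\om$-power. Under analytic determinacy, the same is true for all analytic sets $X$ with at least two points.
\end{theorem}

\noi The empty set and $\{0^\om\}$ are also $\om$-powers, so this gives the full list of Borel $\om$-powers up to homeomorphism.

\hs Clearly (c) implies (b). If $A^\om$ has two points, there are two finite concatenations $v,w$ of words of $A$ neither of which is a prefix of the other. Every non-empty relatively open subset of $A^\om$ contains a set $sA^\om$, hence the Cantor set $s\{v,w\}^\om$. So (b) implies (a).

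Assume (a). Then $\overline X$ is a Cantor set, and we shall prove (c) with a language $V$ over four letters in place of $A$. This is enough. Indeed, replacing the four letters by $000,001,010,011$ defines an embedding into $2^\om$ which maps $V^\om$ onto an $\om$-power and has nowhere dense range. The assertion on nowhere dense sets then follows from the theorem of Knaster and Reichbach.

\emph{From now on we identify $\overline X$ with $2^\om$, so that every non-empty open set contains a Cantor subset of $X$.} If $X$ is not Borel, we assume analytic determinacy.

\hs The proof has three parts. We first describe $X$ by a scheme of sets, all of which can be copied into $X$ near one point. We then define a family of subsets of $\Si^\om$, depending on many free parameters, and prove that they are all $\om$-powers. Finally we choose the parameters so as to obtain a copy of $X$.

\subsection*{A scheme which can be copied into $X$}

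\noi Identify $\om^{<\om}$ with $\om$ in such a way that each sequence comes after its proper prefixes. Thus $0$ is the empty sequence. We write $n\lhd l$ if $l$ is an extension of $n$ by one term.

\begin{lemma}\label{scheme}
There are a point $p\in2^\om$ and non-empty sets $E_n$, with closures $F_n$, such that:
\begin{itemize}
\item[]{\rm(S1)} $E_0=X$ and $E_n=\bigcup_{n\lhd l}E_l$;
\item[]{\rm(S2)} if $n_0\lhd n_1\lhd\ldots$, then $\bigcap_iF_{n_i}\subseteq E_{n_0}$;
\item[]{\rm(S3)} for each $n\geq1$ and each clopen $U\ni p$, there is an embedding $g:F_n\to U\setminus\{p\}$ with nowhere dense range such that $g^{-1}(X)=E_n$.
\end{itemize}
\end{lemma}

\noi{\bf Proof.} We first find a point $p$ and a class $\bG$ such that $X$ is a countable union of sets in $\bG$, and (S3) holds with $(\overline E,E)$ in place of $(F_n,E_n)$ for every $E\in\bG$. Let $\mathcal D$ be the class of sets $E$ such that $\overline E\setminus E$ is countable.

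\hs 1. \emph{$X$ is $\bS^0_2$.} Take $\bG=\bP^0_1$ and any $p$. The set $X\cap U\setminus\{p\}$ contains a nowhere dense Cantor set, in which every closed set embeds.

\hs 2. \emph{$X$ is not $\bS^0_2$ but is a countable union of sets in $\mathcal D$.} Take $\bG=\mathcal D$, and take $p$ in the Cantor set $H$ given by Hurewicz's theorem. Let $H'\subseteq U\setminus\{p\}$ be a non-empty clopen subset of $H$. Given $E\in\mathcal D$, enlarge $(\overline E\setminus E)\times\{0^\om\}$ to a countable dense subset of $2^\om\times2^\om$, adding no point of $2^\om\times\{0^\om\}$. Some homeomorphism from $2^\om\times2^\om$ onto $H'$ maps this set onto $H'\setminus X$. Restrict it to $\overline E\times\{0^\om\}$.

\hs In the remaining cases we find, for each $E\in\bG$, an embedding $f:2^\om\to U\setminus\{p\}$ with $f^{-1}(X)=E$. This suffices, since we can apply it to $E\times2^\om$ and restrict the embedding to $\overline E\times\{0^\om\}$.

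\hs 3. \emph{$X$ is $\bS^0_3$ but is not a countable union of sets in $\mathcal D$.} Take $\bG=\bP^0_2$. Let $\mathcal I$ be the $\sigma$-ideal generated by the subsets of $X$ which are in $\mathcal D$. Some $\bP^0_2$ set $G\subseteq X$ is not in $\mathcal I$. Removing from $G$ those sets $G\cap N_s$ which are in $\mathcal I$, we may assume that no non-empty relatively open subset of $G$ is in $\mathcal I$. If $O$ is a non-empty clopen subset of $\overline G$, then $O\cap X\notin\mathcal D$, so $O\setminus X$ is uncountable and contains a Cantor set. Take $p\in\overline G$, and write $G=\bigcap_kW_k$ with $(W_k)$ a decreasing sequence of dense open subsets of $\overline G$.

A $\bP^0_2$ set $E$ is the set of words having infinitely many prefixes in some $P\subseteq2^{<\om}$. By induction on $s\in2^{<\om}$, choose clopen subsets $O_s$ of $\overline G$ contained in $U\setminus\{p\}$, and Cantor sets $C_s\subseteq O_s\setminus X$. We require that $O_{s0},O_{s1}$ be disjoint subsets of $O_s$ of diameter at most $2^{-|s|}$, that $O_{si}\subseteq W_{|s|}$ if $s\in P$, and that $C_{si}\subseteq C_s$ if $s\notin P$. Let $f(y)$ be the point of $\bigcap_kO_{y\lceil k}$. If $y\in E$, then $f(y)\in G\subseteq X$. Otherwise $f(y)\in C_{y\lceil k}$ for large $k$, so $f(y)\notin X$.

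\hs 4. \emph{$X$ is Borel and not $\bS^0_3$.} Let $\xi\geq4$ be least with $X\in\bS^0_\xi$, and take $\bG=\bigcup_{3\leq\eta<\xi}\bP^0_\eta$. By compactness there is $p$ such that $X\cap U\notin\bS^0_\eta$ for all clopen $U\ni p$ and all $\eta<\xi$. Let $3\leq\eta<\xi$ and $E\in\bP^0_\eta$. As $U\setminus\{p\}$ is a countable union of clopen sets, it contains a clopen set $U'$ such that $X\cap U'$ is not $\bS^0_\eta$, and so is $\bP^0_\eta$-hard in $U'$.

We make the reduction injective by an argument of Harrington, see \cite{Ste}. Let $E^*\subseteq\{0,1,+,-\}^\om$ consist of the words ending with $+^\om$, and of those which become an element of $E$ when the signs are erased. Then $E^*\in\bP^0_\eta$, so $E^*=f_0^{-1}(X)$ for some continuous map $f_0$ into $U'$. Put $\sigma(\emptyset)=\emptyset$, $\sigma(s0)=\sigma(s)0{+}^k$ and $\sigma(s1)=\sigma(s)1{-}^k$, where $k$ is so large that $f_0[N_{\sigma(s0)}]$ and $f_0[N_{\sigma(s1)}]$ are disjoint. Such a $k$ exists because $f_0(\sigma(s)0{+}^\om)\in X$ and $f_0(\sigma(s)1{-}^\om)\notin X$. Then $f(y)=f_0(\bigcup_k\sigma(y\lceil k))$ is as required.

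\hs 5. \emph{$X$ is not Borel.} Take $\bG=\bS^1_1$, and $p$ such that $X\cap U$ is non-Borel for all clopen $U\ni p$. Argue as in case 4.

\hs It remains to define the sets $E_s$, $s\in\om^{<\om}$. In case 5, let $E_s$ be the image of $N_s$ under a fixed continuous map from $\om^\om$ onto $X$. In the other cases write $X=\bigcup_iE_{(i)}$ with $\emptyset\neq E_{(i)}\in\bG$. Each $E_{(i)}$ has a Polish topology, at least as fine as the usual one, whose closed sets are in $\bG$. This is the usual topology in cases 1--3. In case 4, write $E_{(i)}\in\bP^0_\eta$ as a countable intersection of $\bD^0_\eta$ sets and use Kuratowski's theorem. Fix a complete metric for this topology, and inductively write $E_s$ as a union of non-empty closed sets $E_{sj}$ of diameter at most $2^{-|s|}$, with repetitions allowed.

In all cases, along each branch the sets $E_s$ converge in $2^\om$ to a point which belongs to all of them. This gives (S2).\fin

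\subsection*{A family of $\om$-powers}

\noi$\bullet$ We first define the paths and the codes. Let $\Si=\{0,1,\up,\dn\}$. The \emph{height} of a finite word is its number of $\up$'s minus its number of $\dn$'s. Let $W$ and $K$ be the sets of finite and of infinite words all of whose prefixes have height $\geq0$. Let $M$ be the set of words of $W$ of height $0$. For $m\in M$, let $\nu(m)$ be the largest $k$ such that $m$ ends with $1^k$. We put
$$e=0\up1,\qquad a_0=0\up0,\qquad a_n=e\,1^n\,\dn0\up\quad(n\geq1),$$
and, for $y\in2^\om$ and $n<l$,
$$\beta_n(y)=a_n\,(y\lceil n)\,\up,\qquad\pi_{n,l}(y)=\beta_n(y)\ldots\beta_{l-1}(y),\qquad c_n(y)=\beta_n(y)\beta_{n+1}(y)\ldots$$
Each $c_n$ is an embedding of $2^\om$ into $a_nK\subseteq K$, and $c_n(y)=\pi_{n,l}(y)c_l(y)$. The word $\pi_{n,l}(y)$ has the form $a_nw$ with $w\in W$ of positive height, and its length does not depend on $y$. The positions of $\up$ in $c_n(y)$ do not depend on $y$, and $\up\up$ does not occur in $c_n(y)$.

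For $n\geq1$, a finite word is \emph{$n$-bad} if it is a prefix of some $c_n(y)$, but of no $c_n(y)$ with $y\in F_n$.

\hs$\bullet$ Now we define \emph{admissible forests}. The nodes of such a forest are finite words. There are two roots: the empty word, which we denote by $r$, and $e$. Each node other than $r$ is declared \emph{accepting} or \emph{rejecting}. We require the following.

\begin{itemize}
\item[](F1) The children of $r$ are the words $m\dn\up\up$ with $m\in M$ and $0\up\not\prec m$. The children of an accepting node $t$ are the words $tm\dn\up\up$ with $m\in M$. The children of a rejecting node $t$ are the words $tm\dn\up$ and $tm\dn0\up$ with $m\in M$, except that for $t=a_n$ we keep only those with no $n$-bad prefix.\smallskip

\item[](F2) The node $e$ and its children $a_n$, $n\geq1$, are rejecting. The children of an accepting node are accepting. Either all children of $r$ are accepting, or no node is accepting.
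\end{itemize}

\noi The nodes other than $r$, $e$ and the $a_n$, $n\geq 1$, are called \emph{ordinary}. The proper descendants of $r$ are called \emph{inner}. The forest also comes with a closed set $T\subseteq2^\om$. Each ordinary node $t$ carries a closed set $Q_t\subseteq2^\om$, and is declared \emph{active} or \emph{blocked}. We require the following.

\begin{itemize}
\item[](F3) If $t$ is accepting or inner, then $Q_t\subseteq T$. If $t$ is blocked, then $Q_t=T$.\smallskip

\item[](F4) The children of $r$ are blocked. Let $t'=tm\varepsilon$ be an ordinary child of $t\neq r$, where $m\in M$ and $\varepsilon\in\{\dn\up,\dn0\up,\dn\up\up\}$. If $\varepsilon=\dn\up$ or $\nu(m)<|t|$, then $Q_{t'}=\emptyset$. If $t$ is inner, $\varepsilon\neq\dn\up$ and $\nu(m)>|t|$, then $t'$ is blocked.
\end{itemize}

\noi Condition (F4) leaves free the children with $\varepsilon\neq\dn\up$ and $\nu(m)=|t|$. They will carry arbitrary pieces of $X$.

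We attach to each node $t$ a \emph{core} $K_t$ and two sets $J_t\subseteq D_t\subseteq K_t$. We put $K_r=K\setminus N_{0\up}$. The core $K_{a_n}$ is the set of words of $a_nK$ with no $n$-bad prefix. For the other nodes, $K_t=tK$. The sets $D_t$ and $J_t$ are given by the following table.
$$\begin{array}{l@{\qquad}l@{\qquad}l}
\mbox{node }t & D_t & J_t\\ \hline
r,\mbox{ and }e\mbox{ if }p\in X & \emptyset & \emptyset\\
e\mbox{ if }p\notin X & \{e1^\om\} & \{e1^\om\}\\
a_n & c_n[F_n] & c_n[F_n\setminus E_n]\\
\mbox{active} & t\,c_0[Q_t] & t\,c_0[Q_t\setminus X]\\
\mbox{blocked} & t\,c_0[T] & t\,c_0[T]
\end{array}$$
The \emph{limit} of an infinite branch is the infinite word extending its nodes. A branch is \emph{accepting} if it contains an accepting node. We set
$$Y=\bigcup_tK_t\ \cup\ \{\mbox{limits of infinite branches}\},$$
$$L=\bigcup_t\,(K_t\setminus J_t)\ \cup\ \{\mbox{limits of accepting infinite branches}\}.$$

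\begin{lemma}\label{geom}
In an admissible forest the following hold.\smallskip

\noi (a) Each $K_t$ is a Cantor set, in which $D_t$ is closed and nowhere dense. The sets $N_{t'}$, for $t'$ a child of $t$, miss $K_t$ and form a null family with cluster set $K_t$. If $t$ is ordinary, the children $tm\varepsilon$ with $\varepsilon\neq\dn\up$ and $\nu(m)=|t|$ already give this cluster set.\smallskip

\noi (b) The cores are pairwise disjoint and contain no limit of a branch, and $Y$ is compact.\smallskip

\noi (c) If $x\in Y\setminus K$, then $x=m\dn\up\up z$, where $m\dn\up\up$ is a child of $r$ and $\up z\in K$. Consequently $wY\subseteq K$ for each $w\in W$ of positive height.\smallskip

\noi (d) No $c_0(y)$ is in $Y$. If $n\geq1$ and $c_n(y)\in Y$, then $y\in F_n$ and $c_n(y)\in K_{a_n}$.
\end{lemma}

\noi{\bf Proof.} (a) In a child $tm\varepsilon$, the first letter of $\varepsilon$ is the first letter after $t$ at which the height drops below that of $t$. So the sets $N_{t'}$ are pairwise disjoint and miss $K_t$. A prefix of infinitely many children is a prefix of an element of $K_t$, so the cluster set is contained in the closed set $K_t$.

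Let $w$ be a prefix of an element of $K_t$ with $|w|\geq|t|+2$. If $t=a_n$, no extension of $w\up\up$ has an $n$-bad prefix: $w$ has none, the positions of $\up$ in $c_n(y)$ are fixed, and $\up\up$ does not occur in $c_n(y)$. So in all cases $w\up\up K\subseteq K_t\setminus D_t$. Moreover, for the suitable $j$ and all $i,k$, the word $w\up\up\dn^j0^i1^k\varepsilon$ is a child of $t$ whenever $\varepsilon$ is allowed at $t$. The remaining assertions follow.

(b) The first assertion follows from (a), since $K_r$ and the cylinders of the children of $r$ miss $N_{0\up}\supseteq N_e$. By (a), the union of $K_t$ and of the cylinders of the children of $t$ is closed. So a point of $\overline Y$ can be followed down the forest from one of the roots. Either it lands in a core, or it is the limit of a branch.

(c) If $t\neq r$ is a node and $tz\in Y$, then $z$ is an infinite concatenation of words $m\varepsilon$, or a finite one followed by an element of $K$. Each word $\up m\varepsilon$ is in $W$ and has positive height, so $\up z\in K$. For $t=e$ this gives $Y\cap N_e\subseteq K$, and for the children of $r$ it gives the first assertion. Hence $\up Y\subseteq K$, and the second assertion follows.

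(d) We have $0\up0\prec c_0(y)$ and $Y\cap N_{0\up}\subseteq N_e$. For $n\geq1$, the word $c_n(y)\in a_nK$ extends no child of $a_n$. If it is in $Y$, it is therefore in $K_{a_n}$, and $y\in F_n$ because $F_n$ is closed.\fin

\begin{proposition}\label{power}
For every admissible forest, the set $L$ is an $\om$-power.
\end{proposition}

\noi{\bf Proof.} Let $V=V_1\cup V_2\cup V_3$, where:
\begin{itemize}
\item $V_1$ is the set of words $tw$, with $t$ a node and $|w|\geq2$, which are a prefix of some element of $K_t$ and of no element of $D_t$;
\item $V_2$ is the set of accepting nodes;
\item $V_3$ consists of the words $t\,\pi_{0,l}(y)$ with $t$ active, $y\in Q_t$ and $0\lhd l$, and of the words $\pi_{n,l}(y)$ with $n\geq1$, $y\in F_n$ and $n\lhd l$.
\end{itemize}

\noi$\bullet$ Let us show that $L\subseteq VL$, which implies $L\subseteq V^\om$. Let $x\in L$.

\hs - Assume that $x=tz\in K_t\setminus D_t$. The heights of the prefixes of $z$ are non-negative integers. So there are arbitrarily long prefixes $w$ of $z$ such that no longer prefix has smaller height, that is, $z=wz'$ with $z'\in K$. If $z'$ begins with $0\up$, we move its first letter to $w$. Then $z'\in K_r\subseteq L$. As $D_t$ is closed, $tw\in V_1$ if $w$ is long enough.

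\hs - Assume that $x\in D_t\setminus J_t$. Then $x=c_n(y)$ with $n\geq1$ and $y\in E_n$, or $x=t\,c_n(y)$ with $t$ active, $n=0$ and $y\in Q_t\cap E_0$. By (S1) there is $l$ with $n\lhd l$ and $y\in E_l$. So $x$ is a word of $V_3$ followed by $c_l(y)\in L$.

\hs - Assume that $x$ is the limit of an accepting branch. Then $x=tz$ with $t$ accepting and $z=m_0\dn\up\up\, m_1\dn\up\up\ldots$, where $m_i\in M$. By (F2) the children of $r$ are accepting. If $0\up\not\prec m_0$, then $z\in L$ and $t\in V_2$. Otherwise $m_0$ is a prefix of no $c_0(y)$, because all prefixes of $c_0(y)$ of length $\geq2$ have positive height. So $tm_0\in V_1$, and $\dn\up\up\, m_1\dn\up\up\ldots\in L$.

\hs$\bullet$ Let $v\in V$ and $x\in Y$. We show that \emph{$vx\in Y$, and that if $vx\notin L$, then $x\notin L$ and one of the following holds}:
\begin{itemize}
\item[](i) $vx\in J_s$ and $x\in J_{s'}$ for some ordinary nodes $s,s'$ with $|s'|<|s|$;
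\item[](ii) $vx$ and $x$ are limits of branches, $v\in M$ and $x\notin K$;
\item[](iii) $vx\in J_s$ for some ordinary node $s$, and $x=c_l(y)$ for some $l\geq1$ and some $y$;
\item[](iv) $vx=c_n(y)$ and $x=c_l(y)$ for some $y$ and some $n\geq 1$ and $l$ with $n\lhd l$.
\end{itemize}

\noi - Assume first that $v=tw\in V_1$, or that $v=t\in V_2$, in which case we let $w$ be empty. If $t=a_n$, then $v$ is a prefix of no $c_n(y)$ at all, so no extension of $v$ has an $n$-bad prefix. If $wx\in K$, then $vx\in K_t\setminus D_t\subseteq L$; for $v\in V_2$ this uses Lemma \ref{geom}(d). Otherwise, by Lemma \ref{geom}(c), $w\in M$ and $x=r'z$, where $r'=m\dn\up\up$ is a child of $r$ and $\up z\in K$.

If $t$ is rejecting, then $t'=twm\dn\up$ is an ordinary child of $t$, and $Q_{t'}=\emptyset$ by (F4). Thus $vx=t'\up z\in K_{t'}\subseteq L$.

Suppose now that $t$ is accepting or $t=r$. Then $t'=vr'$ is a child of $t$, and $|t'|>|r'|$. By (F2), either $r'$, $t'$ and all their descendants are accepting, or $t=r$ and no node is accepting. In both cases $r'q\mapsto t'q$ is an isomorphism from the tree rooted at $r'$ onto the tree rooted at $t'$, and all the nodes involved are ordinary. So $vx=t'z\in Y$. Assume that $vx\notin L$.

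If $vx$ is the limit of a branch, then so is $x$. Moreover no node is accepting and $t=r$, so $x\notin L$ and (ii) holds.

Otherwise $vx=t'q\,c_0(y)\in J_{t'q}$ for some node $t'q$, with $y\in Q_{t'q}\subseteq T$ by (F3). We check that $r'q$ is blocked. If $q$ is empty, this is part of (F4). If not, write $q=q_0m'\varepsilon$, where $t'q_0$ is the parent of $t'q$. As $Q_{t'q}\neq\emptyset$, (F4) gives $\varepsilon\neq\dn\up$ and
$$\nu(m')\geq|t'q_0|>|r'q_0|.$$
Since $r'q_0$ is inner, $r'q$ is blocked by (F4). Hence $x=r'q\,c_0(y)\in J_{r'q}$, and (i) holds.

\hs - Assume that $v=t\,\pi_{0,l}(y)\in V_3$. By Lemma \ref{geom}(c), $vx\in tK=K_t$. If $vx\in J_t$, then $vx=t\,c_0(y')$ with $y'\notin X$, so $x=c_l(y')$. By Lemma \ref{geom}(d), $y'\in F_l\setminus E_l$. Thus $x\notin L$, and (iii) holds.

\hs - Assume that $v=\pi_{n,l}(y)\in V_3$ with $n\geq1$. By Lemma \ref{geom}(c), $vx\in a_nK$. Let us check that $vx$ has no $n$-bad prefix. The word $v$ has none, since $y\in F_n$. Let $q\prec x$ be such that $vq\prec c_n(y')$ for some $y'$. Then $y'\lceil(l-1)=y\lceil(l-1)$ and $q\prec c_l(y')$. If $|q|<|a_l|+l$, then $vq\prec c_n(y)$. Otherwise $x\in Y\cap N_{a_l}$, so $q$ is not $l$-bad, and $q\prec c_l(y'')$ for some $y''\in F_l\subseteq F_n$. As $y''\lceil l=y'\lceil l$, we get $vq\prec c_n(y'')$. In both cases $vq$ is not $n$-bad.

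So $vx\in K_{a_n}$. If $vx\in J_{a_n}$, then $vx=c_n(y')$ with $y'\notin E_n$, and $x=c_l(y')$ with $y'\in F_l\setminus E_l$. Thus $x\notin L$, and (iv) holds.

\hs$\bullet$ Now we show that $V^\om\subseteq L$. Let $v_i\in V$ and $x_i=v_iv_{i+1}\ldots$ for $i\in\om$. As $Y$ is closed and non-empty and $VY\subseteq Y$, each $x_i$ is in $Y$. Suppose that $x_0\notin L$. Then no $x_i$ is in $L$, and each pair $(v_i,x_{i+1})$ satisfies one of (i)--(iv).

If $x_0$ is the limit of a branch, then (ii) holds at every step. So all the $v_i$ are in $M$ and $x_1\in K$, which contradicts (ii).

If $x_0$ is in a core, then (ii) never holds, and (i) cannot hold at every step. So some $x_i$ is of the form $c_{n_0}(y)$ with $n_0\geq1$. Since the cores are pairwise disjoint, only (iv) is possible from then on. We get $n_0\lhd n_1\lhd\ldots$ with $x_{i+j}=c_{n_j}(y)$, hence $y\in F_{n_j}$, for all $j$. By (S2), $y\in E_{n_0}$. So $x_i\in L$, a contradiction.\fin

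\subsection*{A forest adapted to $X$}

\noi It remains to prove the following.

\begin{proposition}\label{homeo}
There are an admissible forest and a homeomorphism $\Phi:Y\to2^\om$ such that $\Phi[L]=X$.
\end{proposition}

\noi{\bf Proof.} $\bullet$ We first choose $T$, a family of non-empty clopen sets which we call \emph{good}, and a non-empty clopen set $U_r$. Let $\Omega$ be the union of the clopen sets in which $X$ is comeager. By the Baire property, $X\triangle\Omega$ is meager. We use the first of the following cases which applies.
\begin{itemize}
\item[](A) $\Omega=\emptyset$. Then $T=2^\om$, no set is good, and $U_r=2^\om$.\smallskip
\item[](B) There is a non-empty clopen $U_r\subseteq\Omega$ such that $O\setminus X$ is uncountable for all non-empty open $O\subseteq U_r$. Then $T=2^\om$, and $U$ is good if $U\subseteq\Omega$.\smallskip
\item[](C) There is a non-empty clopen $U_r\subseteq\Omega$ in which the complement of $X$ is dense. Then $T$ is a singleton disjoint from $X$, and $U$ is good if $U\setminus X$ is countable.\smallskip
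\item[](D) Otherwise, $T=\emptyset$, $U$ is good if $U\subseteq X$, and $U_r$ is any non-empty clopen subset of $\Omega$.
\end{itemize}
Non-empty clopen subsets of good sets are good. The union $\Omega'$ of the good sets is a dense open subset of $\Omega$; in cases (C) and (D) this is because the preceding case fails. Shrinking $U_r$, we may assume that $p\notin U_r$, and that $U_r$ is good except in case (A). In every case we have:
\begin{itemize}
\item[]$(*)$ each non-empty open subset of $U_r$ contains a nowhere dense copy of $T$ disjoint from $X$.
\end{itemize}
The set $X\triangle\Omega'$ is meager, and we cover it by closed nowhere dense sets $S_k$, $k\in\om$. In cases (C) and (D) the set $\Omega'\setminus X$ is countable. We then arrange that each $S_k$ which meets $\Omega'$ is a singleton disjoint from $X$. In case (D) this means that no $S_k$ meets $\Omega'$.

\hs$\bullet$ Next we place the copies of the sets $E_n$. Put $U_e=2^\om\setminus U_r$. By (S3), we can inductively choose clopen neighbourhoods $U_e=O_1\supseteq O_2\supseteq\ldots$ of $p$ with diameters tending to $0$, and embeddings $g_n:F_n\to O_n\setminus O_{n+1}$ with nowhere dense range such that $g_n^{-1}(X)=E_n$. Choose clopen sets $U_{a_n}$ with
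$$g_n[F_n]\subseteq U_{a_n}\subsetneq O_n\setminus O_{n+1}.$$
The set $O^*=U_e\setminus(\{p\}\cup\bigcup_{n\geq1}U_{a_n})$ is open, and $p$ is in its closure.

\hs$\bullet$ Now we build the forest, from the roots on. Each node $t$ receives a non-empty clopen set $U_t$, and then an embedding $\varphi_t:K_t\to U_t$ with nowhere dense range $Z_t$, in such a way that:
\begin{itemize}
\item[](1) $\varphi_t^{-1}(X)=K_t\setminus J_t$;
\item[](2) the sets $U_{t'}$, for $t'$ a child of $t$, partition $U_t\setminus Z_t$, and if $t\neq e$ their diameters are at most half that of $U_t$;
\item[](3) if $(t_i)$ is a sequence of distinct children of $t$ and $N_{t_i}$ converges to $x$, then $U_{t_i}$ converges to $\varphi_t(x)$.
\end{itemize}
Suppose that $U_t$ is defined. Let $S(t)=S_k\cap U_t$ for the least $k$ making this set non-empty, and $S(t)=\emptyset$ if there is no such $k$.

\hs - If $t$ is ordinary, we define its labels. It is accepting if and only if $U_t$ is good. It is blocked if (F4) requires it, and then $Q_t=T$. Otherwise it is active. We say that $t$ is \emph{selected} if its parent $s$ is ordinary and $t=sm\varepsilon$ with $\varepsilon\neq\dn\up$ and $\nu(m)=|s|$. Selected nodes are active. If $t$ is active and not selected, then $Q_t=\emptyset$. If $t$ is selected, then $Q_t=S(t)$, with one exception: in case (C), if $t$ is accepting and $S(t)\neq\emptyset$, we put $Q_t=T$. In this situation both $S(t)$ and $T$ are singletons disjoint from $X$.

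The children of $t$ are now given by (F1). Conditions (F2) and (F4) hold by construction. So does (F3): in cases (A) and (B) we have $T=2^\om$, and in cases (C) and (D) the inner nodes are accepting and the accepting nodes have $Q_t\in\{\emptyset,T\}$.

\hs - Let $t\neq e$. There is an embedding $\psi_t:D_t\to U_t$ with nowhere dense range such that $\psi_t^{-1}(X)=D_t\setminus J_t$. For $t=a_n$, send $c_n(y)$ to $g_n(y)$. A blocked node is inner, so $U_t\subseteq U_r$ and we use $(*)$. For a selected node, send $t\,c_0(y)$ to $y$, or to the point of $S(t)$ in the exceptional situation. For the other nodes, $D_t=\emptyset$. Lemma \ref{ext}, with $O=U_t\setminus\psi_t[D_t]$, gives $\varphi_t$ satisfying (1). Note that
\begin{itemize}
\item[](4) if $t$ is selected, then $S(t)\subseteq Z_t$.
\end{itemize}
Partition $U_t\setminus Z_t$ into a null family $\mathcal B$ of sets of diameter at most half that of $U_t$. Its cluster set is $Z_t$, since $Z_t$ is nowhere dense. As $S(t)$ is nowhere dense, we can split each member into two non-empty clopen sets, one of which misses $S(t)$. So we may assume that the family $\mathcal B'$ of members missing $S(t)$ has cluster set $Z_t$.

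Let $\mathcal A$ be the family of cylinders of the children of $t$. Let $\mathcal A'$ be that of the selected children if $t$ is ordinary, and $\mathcal A'=\mathcal A$ otherwise. By Lemma \ref{geom}(a), Lemma \ref{match} applies to $\varphi_t$, and we put $U_{t'}=\theta(N_{t'})$. This gives (2), (3) and
\begin{itemize}
\item[](5) if $t'$ is a child of an ordinary node $t$ and $U_{t'}$ meets $S(t)$, then $t'$ is selected.
\end{itemize}

\noi - For $t=e$, apply Lemma \ref{ext} to the map $e1^\om\mapsto p$ and the open set $O^*$. This gives (1), whether or not $p\in X$. Partition $O^*\setminus Z_e$ into a null family. Its cluster set is contained in $Z_e$ and contains $Z_e\setminus\{p\}$, so it is $Z_e$. The cylinders $N_{a_n}$ converge to $e1^\om$, so the cylinders of the other children of $e$ still have cluster set $K_e$. We match these two families by Lemma \ref{match}. As $U_{a_n}$ converges to $p=\varphi_e(e1^\om)$, we get (2) and (3).

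\hs$\bullet$ We define $\Phi$ to be $\varphi_t$ on $K_t$. It sends the limit of a branch to the unique point of the intersection of the sets $U_t$ along this branch. By (2) and Lemma \ref{geom}(b), $\Phi$ is a bijection from $Y$ onto $2^\om$, and $\Phi[Y\cap N_t]=U_t$ for $t\neq r$. In particular, $\Phi$ is continuous at the limits of branches.

Let $x\in K_t$. A sequence in $Y$ converging to $x$ has a subsequence which either lies in $K_t$, or has its terms in the cylinders of distinct children of $t$. The image of this subsequence converges to $\Phi(x)$, by the continuity of $\varphi_t$ or by (3). So $\Phi$ is continuous, and it is a homeomorphism because $Y$ is compact.

\hs$\bullet$ Let us show that $\Phi[L]=X$. By (1), we only have to consider the image $z$ of the limit of a branch. Suppose that $z\in S_k$, with $k$ least. For all nodes $t$ far enough along the branch, $t$ is ordinary and $U_t$ misses the closed sets $S_0,\ldots,S_{k-1}$, so $z\in S(t)$. Let $t,t',t''$ be three consecutive such nodes. By (5), $t'$ is selected. By (4), $z\in Z_{t'}$, which contradicts $z\in U_{t''}$.

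So $z$ is in no $S_k$, and $z\in X$ if and only if $z\in\Omega'$. This holds if and only if the sets $U_t$ along the branch are eventually good, that is, if and only if the branch is accepting.\fin

\hs This completes the proof of Theorem \ref{main}. Indeed, $L=V^\om$ by Proposition \ref{power}, and $Y=\overline L$ because $X$ is dense in $2^\om$. So $\Phi$ is the required homeomorphism.\fin

\subsection*{Consequences, and the case of analytic sets}

\noi Recall that the \emph{limit set} of a countable family $(f_i)$ of uniformly contracting maps of $[0,1]$ is the set of all points $\lim_kf_{i_0}\circ\cdots\circ f_{i_k}(0)$, see \cite{MU}. We impose no separation condition. For finite families, the zero-dimensional spaces obtained from contractions are characterized in \cite{BNS}.

\begin{corollary}
(a) Let $\bG$ be a class of Borel sets which is closed under continuous preimages and under intersections with closed sets, and has a non-empty complete set. Then there is a $\bG$-complete $\om$-power. This applies to $\bS^0_\xi$, to $\bP^0_\xi$, and to all the difference classes $D_\eta(\bS^0_\xi)$ and their duals, for $2\leq\xi<\om_1$ and $1\leq\eta<\om_1$.\smallskip

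\noi (b) There are $2^{\aleph_0}$ pairwise non-homeomorphic $\om$-powers in $\bD^0_2$.\smallskip

\noi (c) Every non-empty nowhere countable Borel subset of $2^\om$ is homeomorphic to the limit set of a countable family of similarities of $[0,1]$ whose ratios are powers of $1/3$.
\end{corollary}

\noi{\bf Proof.} (a) If $B\neq\emptyset$ is $\bG$-complete, so is $B\times2^\om\times\{0^\om\}$. This set is nowhere countable, and nowhere dense in the Cantor set $(2^\om)^3$.

(b) Let $H\subseteq2^\om$ be non-empty, closed and nowhere dense. Choose a countable set $I$, disjoint from $H$, whose set of accumulation points is $H$. Then $X=2^\om\setminus I$ is nowhere countable, and is the union of $H$ and an open set. The set $H$ consists exactly of the points of $X$ with no compact neighbourhood in $X$. There are $2^{\aleph_0}$ homeomorphism types of such sets $H$ by \cite{Rei}, and we apply Theorem \ref{main}(c).

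(c) Under the usual identification of $2^\om$ with the ternary Cantor set, the map $x\mapsto vx$ is the restriction of a similarity of ratio $3^{-|v|}$. The limit set of these similarities, for non-empty $v\in A$, is $A^\om$.\fin

\hs We used analytic determinacy to treat non-Borel sets. The next theorem, proved in ZFC, shows that an extra hypothesis is unavoidable.

\begin{theorem}\label{indep}
If $X\subseteq2^\om$ is homeomorphic to an $\om$-power, then $\overline X\setminus X$ is countable or contains a Cantor set. Consequently, if $\om_1^{\mathbf L[z]}=\om_1$ for some real $z$, in particular if $\mathbf V=\mathbf L$, there is a nowhere countable analytic set which is not homeomorphic to any $\om$-power.
\end{theorem}

\noi We use three facts from \cite[Chapter 25]{Jech}. First, $\Sigma^1_2$ statements are absolute for forcing extensions (Shoenfield). Second, a $\Pi^1_1(z)$ set with no Cantor subset is contained in $\mathbf L[z]$ (Mansfield and Solovay). Third, if $\om_1^{\mathbf L[z]}=\om_1$, then some uncountable co-analytic set has no Cantor subset.

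\hs{\bf Proof.} $\bullet$ Let $A$ be a language of non-empty words. We recall why ``$A^\om$ is Borel'' is a $\Sigma^1_2(A)$ statement, see \cite{Lec}. Let $\tau(x)$ be the tree of finite sequences of words of $A$ whose concatenation is a prefix of $x$. It is well-founded if and only if $x\notin A^\om$. The subtree at any node of $\tau(x)$ is $\tau(x')$ for some suffix $x'$ of $x$. So the ranks of the well-founded trees $\tau(x)$ form an initial segment of $\om_1$. By the boundedness theorem \cite[31.2]{kec}, $A^\om$ is Borel if and only if this segment is proper. This says that there is a well-order of a subset of $\om$ whose order type is the rank of no $\tau(x)$, which is a $\Sigma^1_2(A)$ statement.

\hs$\bullet$ Assume that $X$ is homeomorphic to $A^\om$ and that $\overline X\setminus X$ has no Cantor subset. By Lavrentiev's theorem \cite[3.9]{kec}, the homeomorphism extends to one between a $\bP^0_2$ subset of $\overline X$ and a $\bP^0_2$ set $G\supseteq A^\om$. Then $P=G\setminus A^\om$ has no Cantor subset. Let $z$ code $A$ and $G$. The statements ``$A^\om\subseteq G$'' and ``$P$ has no Cantor subset'' are $\Pi^1_2(z)$, so they remain true in a forcing extension in which $\om_1^{\mathbf L[z]}$ is countable. There $P\subseteq\mathbf L[z]$ is countable, so $A^\om=G\setminus P$ is Borel. By absoluteness, $A^\om$ is Borel in the ground model. So $\overline X\setminus X$ is a Borel set with no Cantor subset, and it is countable.

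\hs$\bullet$ Finally, let $P_0\subseteq2^\om$ be an uncountable co-analytic set with no Cantor subset. Then $X=2^\om\setminus P_0$ is analytic and meets each non-empty open set in an uncountable set. As $\overline X\setminus X=P_0$, it is not homeomorphic to an $\om$-power.\fin

\section{Concluding remarks and further work}

\noi By Theorems \ref{main} and \ref{indep}, the statement that every nowhere countable analytic subset of $2^\om$ is homeomorphic to an $\om$-power follows from analytic determinacy, and implies the perfect set property for co-analytic sets. We do not know its exact strength.

\hs For sets which are somewhere dense, homeomorphisms of the whole Cantor space meet further obstructions. For instance, if $A^\om$ contains a non-empty open set $O$, then the open sets $v_0\ldots v_kO$, with $v_i\in A$, have a union which is dense in $A^\om$. So no homeomorphism of $2^\om$ maps the union of $N_0$ and the set of words with infinitely many $1$'s onto an $\om$-power. It would be interesting to list all the obstructions of this kind.

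\hs Our construction is not effective, since the choice of the forest depends on the local structure of $X$. One may ask which spaces are $\om$-powers of recursive, context free or regular languages.

\end{document}
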